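\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\PPP}{\mathsf Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Newton polytopes of tensor products of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bruhat interval in the symmetric group determines a Marsh--Rietsch matrix, whose nonzero flag minors determine the Bruhat interval polytope. Minors of a tensor product of two such matrices, with matrices substituted for the parameters, underlie the recent theorem of Hodges and Yin that Schubert structure constants of type $A$ lie in $\#\mathsf P$.

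In this paper we study the Newton polytopes of such minors for any fixed number $r$ of intervals. We show that they are lattice polytopes, and that a linear functional written in binary can be minimized over them in deterministic polynomial time. More generally, we compute the weighted order of the determinant of any linear pencil in $r$ mutually commuting lists of noncommuting variables. Earlier algorithms required either $r\le 2$ or the absence of weights. The main tool is a method for rescaling the variables of a noncommutative rational function, given only finitely many of its approximate values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The permutohedron has exponentially many vertices and facets, yet minimizing a linear functional over it amounts to sorting. It is the largest of the \emph{Bruhat interval polytopes} $\PPP_{u,v}$, introduced in \cite{KW} and studied by Tsukerman and Williams \cite{TW}. These are the moment polytopes of Richardson varieties. Marsh and Rietsch \cite{MR} parameterized a dense subset of each Richardson variety by a product $X_{u,v}(t)$ of elementary matrices, and $\PPP_{u,v}$ can be read off from the nonzero flag minors of this product \cite[Section 7]{TW}.

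To intersect a Richardson variety with a general Schubert variety, one needs two intervals at once. Hodges and Yin \cite{HY} recently used an equation of the form $g=X_1SX_2^{-1}$, where $X_1$ and $X_2$ come from Marsh--Rietsch matrices, to show that type $A$ Schubert structure constants lie in $\#\mathsf P$. Their verifier must find the lowest terms of ratios of minors of a \emph{tensor product} of two matrices, for weights of exponential size. They do so after replacing the parameters by matrices. The parameters of one factor then no longer commute with each other, but they still commute with those of the other factor.

The goal of this paper is to solve this optimization problem for any fixed number of factors. To a square matrix $M$ of affine linear forms in $r$ such lists of variables we attach a Newton polytope $\PPP(M)$; see Definition \ref{def:polytope}.

\begin{theorem}\label{th:main}
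Fix $r\ge1$, and let $M$ be an $s\times s$ pencil over $\Q$ in $r$ lists of $p$ variables.
\begin{enumerate}
\item The set $\PPP(M)$ is empty or is a lattice polytope. It is already obtained by substituting matrices of one size $m$, polynomial in $s$ and $p$.
\item There is a deterministic algorithm which, given $M$ and $w\in\Z^{rp}$ in binary, decides whether $\PPP(M)$ is empty and otherwise computes $\min\{\langle w,a\rangle \mid a\in\PPP(M)\}$. It runs in polynomial time.
\end{enumerate}
\end{theorem}

For $r=1$, deciding emptiness is the noncommutative rank problem \cite{IQS}, and the weighted problem was solved by Hirai and Ikeda \cite{HI}. For every fixed $r$, Arvind, Chatterjee and Mukhopadhyay \cite{ACM} solved the problem without weights. Hodges and Yin \cite[Sections 7--8]{HY} handled binary weights for two lists over $\mathbb F_2$. To our knowledge, Theorem \ref{th:main}(2) is new for all $r\geq3$. Our proof does not use any of these algorithms.

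The difficulty is that the lowest term of the determinant may appear only after exponentially many orders have cancelled. For one list, these cancellations can be removed by a change of basis \cite{Hi}. For several lists, the change of basis for each list depends on all the others. We therefore never compute it. We store a few leading coefficients of the values and divided differences of an entry of $M^{-1}$ at explicit points, and show that these suffice to update the weights of one list by one binary digit. Reading the weights digit by digit is an idea of \cite{HI,HY}. Our update adapts the Loewner matrices of systems theory \cite{MA}.

The question behind this work is whether Schubert structure constants lie in $\#\mathsf P$ in types $B$, $C$ and $D$. We do not settle it, and we obtain no new Schubert rule. Theorem \ref{th:main} removes the restriction to two lists from the algorithmic half of \cite{HY}. We do not know how to carry the other half, the comparison between scalar and matrix parameters, over to those types.

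The paper is organized as follows. Section \ref{sec:background} contains background on pencils and valued division rings. In Section \ref{sec:universal} we construct an explicit point at which all full pencils of bounded size are invertible, and in Section \ref{sec:orders} we study orders at that point. Section \ref{sec:algorithm} gives the rescaling step and proves Theorem \ref{th:main}. In Section \ref{sec:bruhat} we return to Bruhat intervals.

\section{Background}\label{sec:background}

\subsection{Pencils and their polytopes}

A \emph{pencil in $r$ lists} is an expression
\[
M(x)=A_0+\sum_{h=1}^r\sum_{i=1}^p A_{h,i}\,x_{h,i},\qquad A_0,\,A_{h,i}\in\Mat_s(\Q).
\]

\begin{definition}\label{def:polytope}
Let $k\ge1$. Substitute for $x_{h,i}$ a $k\times k$ matrix $X_{h,i}$ of independent indeterminates, acting on the $h$th factor of $(\Q^k)^{\otimes r}$, and take the determinant. Each monomial of the result has a multidegree $a\in\Z^{rp}$, where $a_{h,i}$ is its degree in the entries of $X_{h,i}$. Let $\PPP_k(M)$ be the convex hull of the points $a/k^r$. Let $\PPP(M)$ be the closed convex hull of all the $\PPP_k(M)$.
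\end{definition}

We set the minimum of a functional over the empty set equal to $\infty$.

\begin{example}
The Schur complement of the upper left $2\times2$ block of
\[
M=\begin{pmatrix}1&0&y\\0&1&-x\\-x&-y&t\end{pmatrix}
\]
is $t+xy-yx$. If $x$ and $y$ lie in different lists, then $\PPP(M)$ is the point $(0,0,1)$. If all three variables lie in one list, then $\PPP(M)$ is the segment from $(0,0,1)$ to $(1,1,0)$. So one cannot merge the lists.
\end{example}

\subsection{Valued division rings}

All division rings $\D$ below have characteristic zero and are finite-dimensional over their centers. Let $K=\D((\pi))$, with $\pi$ central. We write $\ord$ for the order in $\pi$. The order of a matrix is the least order of its entries, and a matrix is \emph{integral} if its order is nonnegative.

An invertible $B\in\Mat_s(K)$ has a Smith form $U\operatorname{diag}(\pi^{a_1},\dots,\pi^{a_s})V$ with $U,V\in\GL_s(\D[[\pi]])$. Put $\delta(B)=\sum a_i$, the order of the Dieudonn\'e determinant, and put $\delta(B)=\infty$ if $B$ is singular. We use the following standard facts.
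\begin{itemize}
\item The function $\delta$ is additive on products and on block triangular matrices, and is unchanged when $\D$ is enlarged. If $B$ is invertible, then
\begin{equation}\label{eq:schur}
\delta\begin{pmatrix}B&b\\c&d\end{pmatrix}=\delta(B)+\delta(d-cB^{-1}b).
\end{equation}
\item We have $\delta(B)\ge s\ord B$. An integral $B$ has $\delta(B)=0$ exactly when it is invertible modulo $\pi$.
\item If an extension of the center splits $\D$ into $\kappa\times\kappa$ matrices, then $\kappa\,\delta(B)$ is the order of the ordinary determinant of the image of $B$.
\end{itemize}

\begin{lemma}\label{lem:extend}
Let $\OO$ be a matrix over $K$ with $s$ columns. Let $\rho$ be a row vector of length $s$ over $K_1=\D_1((\pi))$, where $\D_1\supset\D$. Suppose that $\ord(\rho\gamma)\ge\ord(\OO\gamma)-L$ for all $\gamma\in K^s$. Then $\rho=\eta\OO$ for a row $\eta$ over $K_1$ with $\ord\eta\ge-L$. The same holds with rows and columns exchanged.
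\end{lemma}

\begin{proof}
We may assume that $\OO$ is in Smith form. Take $\gamma$ to be the $j$th unit vector. If column $j$ of $\OO$ is zero, then $\rho_j=0$. If its diagonal entry is $\pi^{a_j}$, put $\eta_j=\rho_j\pi^{-a_j}$. Set the remaining entries of $\eta$ to zero.
\end{proof}

Suppose the center of $\D$ contains a primitive $m$th root of unity $\omega$. Let $\D\langle\alpha,\beta\rangle$ be the division ring of fractions of the polynomial ring in two variables which commute with $\D$ and satisfy $\alpha\beta=\omega\beta\alpha$. It is obtained by inverting central polynomials in $\alpha^m$ and $\beta^m$.

Let $C$ and $\Sigma$ be the $m\times m$ clock and shift matrices, so that $C\Sigma=\omega\Sigma C$. The products $C^i\Sigma^j$ with $0\le i,j<m$ form a basis of the matrix algebra. For central indeterminates $a$ and $b$ there is a splitting homomorphism
\begin{equation}\label{eq:split}
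\D\langle\alpha,\beta\rangle\longrightarrow\Mat_m(\D(a,b)),\qquad \alpha\mapsto aC,\quad\beta\mapsto b\Sigma .
\end{equation}

\section{A universal point}\label{sec:universal}

A tuple of $s\times s$ matrices $B_i$ over $\D$ is \emph{full} if $\dim\sum_iB_iU\ge\dim U$ for every right subspace $U\subset\D^s$. The main result of this section is the following.

\begin{proposition}\label{prop:universal}
Given $S$ and $p$, one can compute in time polynomial in $S$ and $p$ an integer $m$ and elements $\xi_i=\theta_i\theta_0^{-1}$ of $\Q(\omega)\langle\alpha,\beta\rangle$, for $1\le i\le p+1$, with the following properties. Each $\theta_i$ is a polynomial of degree less than $m$ in each variable. For every $\D$ whose center contains $\omega$, and every full tuple $(B_0,\dots,B_{p+1})$ over $\D$ of size at most $S$, the matrix $B_0+\sum_i B_i\xi_i$ is invertible over $\D\langle\alpha,\beta\rangle$.
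\end{proposition}

Explicit substitutions of this kind also appear in \cite[Section 7]{HY}. We include a short proof because we need arbitrary coefficient rings $\D$. It combines the Wronskian method of \cite{GK,CGGRT} with the use of division algebras to round up a rank, as in \cite{IQS}.

\begin{lemma}\label{lem:wronskian}
Let $F$ be a nonzero polynomial in a central variable $z$, of degree less than $D$, with coefficients in a right $\D$-vector space. Let $U$ be the span of its coefficients and let $d=\dim U$. Suppose that $T_jF$ is divisible by $(z-a_j)^{k_j}$, where the $T_j$ are linear maps and the $a_j$ are distinct rational numbers. Then
\[
\sum_j (k_j-d)\dim T_jU\le dD .
\]
\end{lemma}

\begin{proof}
Write $F=\sum_{i=1}^d e_i\varphi_i$, where the $e_i$ are a basis of $U$. The $\varphi_i\in\D[z]$ are left linearly independent. Let $W=(\varphi_i^{(l)})_{1\le i\le d,\,0\le l<d}$. A change of basis multiplies $W$ on the left by a constant invertible matrix.

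Split $\D$ into $\kappa\times\kappa$ matrices, and let $N(z)$ be the determinant of the image of $W$. Then $\deg N\le\kappa dD$. In a suitable basis the $\varphi_i$ are monic of distinct degrees. The leading coefficients of $W$ then form a matrix of falling factorials of those degrees, which is invertible. So $N\ne0$.

For a given $j$, choose the basis so that its last $d-\dim T_jU$ vectors lie in $\ker T_j$. The other $\varphi_i$ are then divisible by $(z-a_j)^{k_j}$. Hence $N$ vanishes at $a_j$ to order at least $\kappa(k_j-d)\dim T_jU$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:approx}
Given $S$ and $q\geq 2$, one can compute in polynomial time an integer $m$ and matrices $X_1,\dots,X_q\in\Mat_m(\Q)$ with the following property. For every $\D$ and every full tuple $(B_1,\dots,B_q)$ of size $s\le S$, the rank of $\sum B_i\otimes X_i$ exceeds $(s-1)m$.
\end{lemma}

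\begin{proof}
Put $g=q^2(q+3)S$, $m=qSg$ and $R=qSm$. Define the integer $D$ by $qD=(q+1)R+m-g$. Consider the tuples $(f_1,\dots,f_q)$ of rational polynomials of degree less than $D$ such that
\[
(z-i)^R\mid f_i\quad(1\le i\le q),\qquad (z-q-1)^R\mid f_1+\dots+f_q .
\]
They form a space of dimension at least $m-g$. Choose a subspace $\mathcal P$ of dimension $m-g$, and let $X_i:\mathcal P\to\Q[z]/(z^m)$ send a tuple to $f_i$. We claim that $\sum B_i\otimes X_i$ is injective. This suffices, because we may pad each $X_i$ with zero columns, and $s(m-g)>(s-1)m$.

Let $V=\D^s$, and suppose that $F\in V^q[z]$ is a nonzero element of the kernel. Let $U\subset V^q$ be the span of its coefficients, of dimension $d\le qS$. Let $T_1,\dots,T_q$ be the coordinate projections $V^q\to V$, let $T_{q+1}$ be their sum, and let $T_0=\sum B_iT_i$. Put $\rho_j=\dim T_jU$. Applying Lemma \ref{lem:wronskian} at the points $0,1,\dots,q+1$ gives
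\[
R\sum_{j\ge1}\rho_j+m\rho_0\le dD+(q+2)d^2 .
\]
Multiply by $q$, and use $q(q+2)d<g$ together with the definition of $D$. We obtain
\begin{equation}\label{eq:negative}
R\Big(q\sum_{j\ge1}\rho_j-(q+1)d\Big)+m(q\rho_0-d)<0 .
\end{equation}

Any $q$ of the maps $T_1,\dots,T_{q+1}$ are jointly injective, so any $q$ of $\rho_1,\dots,\rho_{q+1}$ sum to at least $d$. Thus the first bracket in \eqref{eq:negative} is a nonnegative integer. If it is positive, the left side is at least $R-md\ge0$, a contradiction.

If it is zero, then $\rho_j=d/q$ for all $j\ge1$. It follows that $U=\bigoplus_{i\le q}T_iU$, and so $T_{q+1}U=\sum_{i\le q}T_iU$. Comparing dimensions, all the $T_iU$ equal one subspace $U_0$. Fullness now gives $\rho_0=\dim\sum B_iU_0\ge d/q$, which again contradicts \eqref{eq:negative}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:universal}]
Apply Lemma \ref{lem:approx} with $q=p+2$, and number the matrices $X_0,\dots,X_{p+1}$. Expand $X_i$ in the basis $C^j\Sigma^l$, and let $\theta_i$ be the same linear combination of the monomials $\alpha^j\beta^l$.

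If $\sum B_i\theta_i$ were singular, its image under \eqref{eq:split} would have rank at most $(s-1)m$. Setting $a=b=1$ cannot raise the rank, so this contradicts Lemma \ref{lem:approx}. The $1\times1$ tuple $(1,0,\dots,0)$ shows that $\theta_0\ne0$. Now multiply on the right by $\theta_0^{-1}$.
\end{proof}

\section{Orders at the universal point}\label{sec:orders}

In this section there is one list of variables, and the coefficients lie in $K=\D((\pi))$. Later $\D$ will contain the values of the other lists. We fix $S$ and $\xi$ as in Proposition \ref{prop:universal}. The generators $\alpha,\beta$ are always taken to be new ones, adjoined to $\D$.

Let $B(x)=B_0+\sum B_ix_i$ be a pencil over $K$ in at most $p+1$ variables. A \emph{point of size $k$} is a tuple $X$ of $k\times k$ matrices over some $\D_1((\pi))\supset K$ whose entries commute with $K$. The next lemma is a form of Hirai's duality \cite{Hi}.

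\begin{lemma}\label{lem:minimal}
Let $B$ have size $s\le S$, and let $X$ be a point of size $k$ with $\ord X\ge-e$, where $e\ge0$. Then
\[
\delta(B(X))\ge k\,\big(\delta(B(\xi))-se\big).
\]
In particular, if $B(X)$ is invertible then so is $B(\xi)$.
\end{lemma}

\begin{proof}
Assume that $B(X)$ is invertible. Replacing $B$ by $PBQ$ with $P,Q\in\GL_s(K)$ changes both sides equally, so we may take all $B_i$ integral.

Suppose their reductions modulo $\pi$ are not full, so that they all map some subspace $U$ into a subspace $W$ of smaller dimension. Choose bases adapted to $U$ and $W$. Multiply the columns belonging to $U$ by $\pi^{-1}$, and the rows belonging to $W$ by $\pi$. The $B_i$ stay integral and $\delta(B(X))$ decreases.

Since $\delta(B(X))\ge-kse$ whenever the $B_i$ are integral, this process ends, and it ends with a full reduction. At that stage $\delta(B(\xi))=0$ by Proposition \ref{prop:universal}, and the inequality follows.
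\end{proof}

\begin{definition}
A \emph{function of size $s$} is an expression $G(x)=cB(x)^{-1}b$. Here $s<S$, $B$ is an $s\times s$ pencil in $p$ variables with $B(\xi)$ invertible, and $c$ and $b$ are a row and a column over $K$.

Take two copies $\xi',\xi''$ of $\xi$, on generators $\alpha',\beta'$ and $\alpha'',\beta''$ which commute with each other's pair. The \emph{divided differences} of $G$ are
\[
\partial_iG=cB(\xi')^{-1}B_iB(\xi'')^{-1}b,\qquad 0\le i\le p .
\]
\end{definition}

Expanding $B(\xi'')$ in $cB(\xi')^{-1}B(\xi'')B(\xi'')^{-1}b$ gives
\begin{equation}\label{eq:d0}
\partial_0G=G(\xi')-\sum_{i\ge1}\xi_i''\,\partial_iG .
\end{equation}
For $i\ge1$, let $Y^{(i)}$ be the point of size $2$ with coordinates
\begin{equation}\label{eq:triangular}
Y^{(i)}_j=\begin{pmatrix}\xi_j'&-\delta_{ij}\\0&\xi_j''\end{pmatrix}.
\qquad\text{Then}\qquad
G(Y^{(i)})=\begin{pmatrix}G(\xi')&\partial_iG\\0&G(\xi'')\end{pmatrix}.
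\end{equation}

Embed $\D\langle\alpha,\beta\rangle$ in the twisted Laurent series ring $\D((\alpha))((\beta))$. Let $\Lambda$ be the finite set of maps which extract the coefficient of $\alpha^i\beta^j$, for $|i|,|j|\le(S+1)m$. Apply them to series in $\pi$ one coefficient at a time. They are then left and right $K$-linear, and they never decrease orders.

\begin{lemma}\label{lem:three}
Let $G$ be a function of size $s$, and put $L_0=2s+1$.
\begin{enumerate}
\item For $e\in\{-1,0,1\}^p$, write $\pi^e\xi=(\pi^{e_i}\xi_i)_i$. Then $B(\pi^e\xi)$ is invertible, and $\ord G(\pi^e\xi)$ and $\ord G(\xi)$ are both infinite or differ by at most $L_0$.
\item For $i\geq 1$ we have $\ord\partial_iG\ge\ord G(\xi')=\ord G(\xi'')$.
\item We have $\min_{\lambda\in\Lambda}\ord\lambda(G(\xi))=\ord G(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:minimal} to $B(x)$ at the point $\pi^e\xi$, and to $B(\pi^ex)$ at the point $\pi^{-e}\xi$. This shows that $\delta(B(\pi^e\xi))$ and $\delta(B(\xi))$ differ by at most $s$. The same argument applies to the pencil $\left(\begin{smallmatrix}B&b\\c&0\end{smallmatrix}\right)$ of size $s+1$. Now use \eqref{eq:schur}.

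(2) The equality holds by symmetry. By rescaling $c$, it is enough to prove that $\ord\partial_iG\ge0$ whenever $\ord G(\xi)\ge0$. Consider the pencil
\[
H=\begin{pmatrix}B(x)&b\\x_{p+1}c&1\end{pmatrix}.
\]
By \eqref{eq:schur}, we have $\delta(H(\xi))\ge\delta(B(\xi))$. Evaluate $H$ at the integral point given by $Y^{(i)}$ and $x_{p+1}=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. By \eqref{eq:schur} and \eqref{eq:triangular}, the value of $\delta$ there is $2\delta(B(\xi))+\ord(1-\partial_iG)$. By Lemma \ref{lem:minimal} it is at least $2\delta(H(\xi))$. Hence $\ord(1-\partial_iG)\ge0$.

(3) Assume $G(\xi)\ne0$. Define the leading monomial of a nonzero series by taking the least power of $\pi$, then of $\beta$, then of $\alpha$. This is a valuation, so Dieudonn\'e determinants have leading monomials. Splitting $\D$ into $\kappa\times\kappa$ matrices and applying \eqref{eq:split} turns such a determinant into an ordinary one, and multiplies its leading exponents by $\kappa m$.

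Therefore, for an invertible matrix of size at most $S$ whose entries are polynomials in $\alpha,\beta$ of degree less than $m$ in each, the leading exponents of $\alpha$ and $\beta$ in the determinant lie in $[0,Sm]$.

Now $G(\xi)=\theta_0\,c\widetilde B^{-1}b$, where $\widetilde B=\sum_{i\ge0}B_i\theta_i$. The leading monomial of $c\widetilde B^{-1}b$ is the ratio of those of two such determinants. So some $\lambda\in\Lambda$ extracts the leading monomial of $G(\xi)$.
\end{proof}

\section{The doubling algorithm}\label{sec:algorithm}

\subsection{Rescaling one list}

We call
\[
\mathsf D(G)=\big(G(\xi'),\,G(\xi''),\,\partial_1G,\dots,\partial_pG\big)
\]
the \emph{data} of $G$. For $e\in\{-1,0,1\}^p$, put $G^e(x)=G(\pi^ex)$. The point of the next proposition is that it has no access to $B$, $b$ or $c$, and that the loss of precision depends only on $s$.

\begin{proposition}\label{prop:rescale}
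Let $G$ have size $s$, and suppose $\ord\mathsf D(G)\ge o$. From $\mathsf D(G)$ modulo $\pi^{o+N}$ one can compute $\mathsf D(G^e)$ modulo $\pi^{o+N-L}$, where $L=3L_0+2$. The computation consists of applying the maps in $\Lambda$, solving two linear systems of size polynomial in $N$ and $|\Lambda|$, and multiplying matrices.
\end{proposition}

\begin{proof}
Write $X'=\pi^e\xi'$ and $X''=\pi^e\xi''$. Let $\OO$ be the matrix over $K$ with rows $\lambda(cB(\xi')^{-1})$, and let $\CC$ be the matrix with columns $\lambda(B(\xi'')^{-1}b)$, for $\lambda\in\Lambda$. Put
\[
\mathbb L_i=\OO B_i\CC,\qquad \hat b=\OO b,\qquad \hat c=c\,\CC .
\]
The entries of $\hat b$ and $\hat c$ are coefficients of $G(\xi')$ and $G(\xi'')$. The entries of $\mathbb L_i$ are coefficients of $\partial_iG$ with respect to both pairs of generators. Using \eqref{eq:d0} for $i=0$, we see that all these matrices have order at least $o$, and that we know them modulo $\pi^{o+N}$. Note that
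\[
\mathbb L(X):=\mathbb L_0+\sum_{i\geq1}\mathbb L_iX_i=\OO B(X)\CC\qquad\text{for } X=X',X''.
\]

\textbf{Step 1: bounded factorizations.}
For each $\gamma\in K^s$, the expression $cB(x)^{-1}\gamma$ is a function of size $s$. By Lemma \ref{lem:three}(3), its order at $\xi'$ equals $\ord(\OO\gamma)$. By Lemma \ref{lem:three}(1), both $cB(X')^{-1}\gamma$ and $cB(X'')^{-1}\gamma$ have order at least $\ord(\OO\gamma)-L_0$.

The same bound holds for $cB(\xi')^{-1}B_iB(X'')^{-1}\gamma$ when $i\ge1$. To see this, apply Lemma \ref{lem:three}(1) in the second argument, over the coefficient ring $\D\langle\alpha',\beta'\rangle$, and then apply Lemma \ref{lem:three}(2). Extracting coefficients in $\alpha',\beta'$ gives the bound for $\OO B_iB(X'')^{-1}\gamma$ as well.

Lemma \ref{lem:extend} now provides $\eta$, $\eta_*$ and $\Theta_i$, all of order at least $-L_0$, such that
\begin{equation}\label{eq:rows}
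cB(X')^{-1}=\eta\,\OO,\qquad cB(X'')^{-1}=\eta_*\OO,\qquad \OO B_iB(X'')^{-1}=\Theta_i\OO .
\end{equation}
Exchanging rows and columns provides $\zeta$, $\zeta_*$ and $\Theta_i'$, of order at least $-L_0$, such that
\begin{equation}\label{eq:cols}
B(X'')^{-1}b=\CC\zeta,\qquad B(X')^{-1}b=\CC\zeta_*,\qquad B(X')^{-1}B_i\CC=\CC\Theta_i' .
\end{equation}
Here $\eta$ involves only the generators $\alpha',\beta'$, and $\zeta$ only $\alpha'',\beta''$. It follows that $\mathbb L(X'')\zeta=\hat b$ and $\eta\,\mathbb L(X')=\hat c$, and that
\begin{equation}\label{eq:newdata}
G^e(\xi')=\eta\hat b,\qquad G^e(\xi'')=\hat c\,\zeta,\qquad \partial_iG^e=\pi^{e_i}\eta\,\mathbb L_i\zeta\quad(i\geq1).
\end{equation}

\textbf{Step 2: the computation.}
Put $N_1=o+N-L_0-1$. Find any $\tilde\zeta$ over $\D\langle\alpha'',\beta''\rangle((\pi))$ and $\tilde\eta$ over $\D\langle\alpha',\beta'\rangle((\pi))$, both of order at least $-L_0$, such that
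\[
\mathbb L(X'')\tilde\zeta\equiv\hat b,\qquad \tilde\eta\,\mathbb L(X')\equiv\hat c\pmod{\pi^{N_1}} .
\]
These are linear systems in the first $N$ coefficients of each unknown, and they involve only the known part of the data. They are solvable by Step 1. We output \eqref{eq:newdata}, with $\tilde\eta$ and $\tilde\zeta$ in place of $\eta$ and $\zeta$.

\textbf{Step 3: the error.}
Let $\epsilon=\mathbb L(X'')(\tilde\zeta-\zeta)=\OO B(X'')\CC(\tilde\zeta-\zeta)$, which has order at least $N_1$. By \eqref{eq:rows},
\[
\hat c(\tilde\zeta-\zeta)=\eta_*\epsilon,\qquad \mathbb L_i(\tilde\zeta-\zeta)=\Theta_i\epsilon .
\]
Both have order at least $N_1-L_0$. By \eqref{eq:cols}, so do $(\tilde\eta-\eta)\hat b$ and $(\tilde\eta-\eta)\mathbb L_i$. Therefore
\[
\tilde\eta\,\mathbb L_i\tilde\zeta-\eta\,\mathbb L_i\zeta=\tilde\eta\,\mathbb L_i(\tilde\zeta-\zeta)+(\tilde\eta-\eta)\mathbb L_i\zeta
\]
has order at least $N_1-2L_0$. The factor $\pi^{e_i}$ costs at most one more order. Finally, using truncations of $\mathbb L_i$, $\hat b$ and $\hat c$ in the output introduces errors of order at least $o+N-2L_0-1$. All errors thus have order at least $o+N-L$.
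\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $M$ be as in Theorem \ref{th:main}, and take $S=2^rs$. For each list $h$, choose two copies $\xi_h'$ and $\xi_h''$ of the universal point. All $2r$ copies use separate, mutually commuting pairs of generators. Put
\[
\delta_w=\delta\big(M(\pi^w\xi')\big)\in\Z\cup\{\infty\},
\]
where $x_{h,i}$ is replaced by $\pi^{w_{h,i}}\xi'_{h,i}$. By Lemma \ref{lem:minimal}, applied to one list at a time, the finiteness of $\delta_w$ does not depend on $w$.

\begin{lemma}\label{lem:support}
For all $k$ and $w$ we have $\min_{a\in\PPP_k(M)}\langle w,a\rangle\ge\delta_w$, with equality for $k=m$.
\end{lemma}

\begin{proof}
For each list $h$, adjoin a new pair of generators which commute up to a primitive $k$th root of unity. Let $\chi_{h,i}$ be the linear combination of their $k^2$ basic monomials with new central indeterminates as coefficients. Under \eqref{eq:split}, the $\chi_{h,i}$ become matrices with algebraically independent entries, acting on the $h$th tensor factor. Hence
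\[
\delta(M(\pi^w\chi))=\min_{a\in\PPP_k(M)}\langle w,a\rangle .
\]
Now replace $\chi_h$ by $\xi_h'$ for $h=1,\dots,r$ in turn. By Lemma \ref{lem:minimal}, no step increases $\delta$. This proves the inequality.

Under \eqref{eq:split}, the $\xi'_{h,i}$ become particular $m\times m$ matrices. Specializing generic matrices cannot lower the order of a determinant, so the reverse inequality holds for $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
By Lemma \ref{lem:support}, every $\PPP_k(M)$ lies in the rational polytope $\PPP_m(M)$, so $\PPP(M)=\PPP_m(M)$. If this polytope is nonempty, every integer functional has an integer minimum $\delta_w$ on it. A rational polytope with this property has integer vertices \cite[Corollary 22.1a]{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
We must compute $\delta_w$. All arithmetic takes place in a division algebra of dimension $m^{4r}$ over a field of rational functions in $4r$ variables over $\Q(\omega)$. Since $r$ is fixed, linear algebra in it takes polynomial time, and so does the extraction of the coefficients in $\Lambda$.

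\textbf{Reduction to one entry.}
Gaussian elimination at $w=0$ decides whether $M(\xi')$ is invertible, that is, whether $\PPP(M)$ is nonempty. If so, it also gives an order of the rows in which every leading principal submatrix $M_j$ is invertible. By \eqref{eq:schur},
\[
\delta_w=-\sum_{j=1}^s\ord\big(M_j(\pi^w\xi')^{-1}\big)_{jj}.
\]
So it suffices to compute $o(w)=\ord F(\pi^w\xi')$, where $F$ is an entry of the inverse of an invertible pencil of size at most $s$, and $F(\xi')\ne0$. Write $F_w(x)=F(\pi^wx)$.

\textbf{The stored values.}
For each list choose one of $\xi'_h$, $\xi''_h$, $Y_h^{(1)},\dots,Y_h^{(p)}$, where the triangular points \eqref{eq:triangular} of different lists act on different tensor factors. Evaluate $F_w$ there, and take the upper right entry in each $2\times2$ factor. The pencil is block triangular with invertible diagonal blocks, so this makes sense. We obtain $(p+2)^r$ series, which we call the \emph{state} at $w$.

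Fix the choices for all lists but the $h$th. What remains is a function $G$ of the $h$th list, of size at most $2^{r-1}s$. By \eqref{eq:triangular}, the corresponding $p+2$ members of the state are exactly $\mathsf D(G)$. Applying Lemma \ref{lem:three}(2) to each list in turn shows that every member of the state has order at least $o(w)$. One member is $F_w(\xi')$, of order exactly $o(w)$.

We say that the state is known \emph{to precision $N$} if it is known modulo $\pi^{o(w)+N}$. For $N\geq1$ this determines $o(w)$. At $w=0$ the state does not involve $\pi$, and we compute it exactly.

\textbf{Doubling and rescaling.}
Let $L_0$ and $L$ be the constants above for size $2^{r-1}s$, and put $N=r(L+L_0)+1$. Suppose that the state at $w$ is known to precision $N$. Substituting $\pi^2$ for $\pi$ gives the state at $2w$ to precision $2N$.

Next let $e\in\{-1,0,1\}^{rp}$, and add $e$ to the weights one list at a time. For the $h$th list, apply Proposition \ref{prop:rescale} to each of the $(p+2)^{r-1}$ functions $G$, taking $o$ to be the current order of $F$. This loses $L$ orders of absolute precision. By Lemma \ref{lem:three}(1), the order of $F$ rises by at most $L_0$. After all $r$ lists, the state at $2w+e$ is known to precision $2N-r(L+L_0)\ge N$. We truncate it to precision $N$.

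Reading the binary digits of the desired weight vector from the most significant to the least, with signs, we reach it from $0$ in a number of rounds equal to its bit length.

\textbf{Bit sizes.}
It remains to see that the stored coefficients do not grow from round to round. After each update we discard the coefficients not guaranteed by Proposition \ref{prop:rescale}. Those we keep are therefore exact coefficients of the true state.

Apply Cramer's rule in the regular representation. Each coordinate of each member of the state is a quotient of two Laurent polynomials in $\pi$. Their coefficients are polynomials in the $4r$ central variables, whose degrees and bit sizes are polynomially bounded independently of $w$. We store at most the first $2N$ coefficients of the quotient. These depend only on the first $2N$ coefficients of the numerator and denominator, so in lowest terms they have polynomial size. The exponents $o(w)$ have polynomial bit length. Hence every round takes polynomial time.
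\end{proof}

\section{Tensor products of Bruhat intervals}\label{sec:bruhat}

Let $u\le v$ in $S_n$, and fix a reduced word for $v$. The Marsh--Rietsch matrix $X_{u,v}(t)$ is a product of $\ell(v)$ factors, one for each letter \cite{MR}. A letter $s_i$ in the positive distinguished subexpression for $u$ contributes the signed permutation matrix $\dot s_i$. Each other letter $s_i$ contributes $1+t_jE_{i+1,i}$, with its own parameter $t_j$. By \cite[Theorem 7.1]{TW}, the minor of $X_{u,v}(t)$ in rows $I$ and columns $\{1,\dots,k\}$ is nonzero exactly when $I=\{z(1),\dots,z(k)\}$ for some $z\in[u,v]$.

\begin{definition}
Let $[u_1,v_1],\dots,[u_r,v_r]$ be intervals in $S_n$ with chosen reduced words, and let $I,J\subset\{1,\dots,n\}^r$ have the same size. Consider the submatrix in rows $I$ and columns $J$ of
\[
X_{u_1,v_1}\otimes\cdots\otimes X_{u_r,v_r},
\]
with the parameters of the $h$th factor forming the $h$th list. Define $\PPP^{I,J}_{\mathbf u,\mathbf v}$ from the determinants of this submatrix as in Definition \ref{def:polytope}.
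\end{definition}

This polytope contains the Newton polytope of the ordinary minor, which is the case $k=1$. We do not claim that the two are equal.

\begin{corollary}\label{cor:bruhat}
The set $\PPP^{I,J}_{\mathbf u,\mathbf v}$ is empty or is a lattice polytope. For fixed $r$, each of the following can be done in deterministic polynomial time:
\begin{enumerate}
\item decide whether it is empty, and if not, find a vertex minimizing a given rational linear functional;
\item decide whether a given rational point lies in it, and if not, find a separating hyperplane;
\item compute its dimension and the equations of its affine span.
\end{enumerate}
\end{corollary}

\begin{proof}
The tensor product is a product $Z_1\cdots Z_l$ of $l=\sum_h\ell(v_h)$ matrices of size $n^r$, each affine linear in at most one parameter. Let $P_I$ select the rows in $I$ and let $P_J$ select the columns in $J$. Consider the pencil
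\[
M=\begin{pmatrix}
0&P_I&&&\\
&1&-Z_1&&\\
&&\ddots&\ddots&\\
&&&1&-Z_l\\
P_J&&&&1
\end{pmatrix}.
\]
Deleting its first block row and column leaves a unitriangular matrix, whose Schur complement is $-P_IZ_1\cdots Z_lP_J$. This remains true after matrices are substituted for the parameters. Thus $\PPP^{I,J}_{\mathbf u,\mathbf v}=\PPP(M)$, and $M$ has size $s=|I|+(l+1)n^r$.

Theorem \ref{th:main} shows that $\PPP(M)$ is empty or is a lattice polytope, and computes minimum values over it. All coordinates of its points lie in $[0,s]$. Given an integer functional $w$ on the $d$ coordinates, minimize
\[
(s+1)^d\langle w,a\rangle+\sum_{j=1}^d(s+1)^{d-j}a_j .
\]
The minimum is attained at a unique vertex, which also minimizes $w$. Its coordinates are the last $d$ digits of the minimum value in base $s+1$. This proves (1). Parts (2) and (3) follow because polynomial-time linear optimization over a rational polytope of bounded vertex complexity yields polynomial-time separation and computation of the affine hull \cite[Chapter 6]{GLS}.
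\end{proof}

\end{document}
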